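# A short proof of the Klein–Rosenberger Agmon estimate by averaging exponential weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein and Rosenberger proved a weighted $\ell^2$ estimate for semiclassical difference operators. Its weight is $(1+d/\varepsilon)^{-B}e^{d/\varepsilon}$, where $d$ is a Finsler distance to the potential well. We give a short, self-contained proof of the full estimate. We test the operator only against the pure exponentials $e^{2sd/\varepsilon}$, $0\le s\le 1$, and then average over $s$. One integration by parts in $s$ replaces the usual construction and analysis of a corrected phase function.

## 1. The theorem

For $0<\varepsilon\le\varepsilon_0$, consider the operator
$$
(H_\varepsilon u)(x)=\sum_{\eta\in\mathbb Z^n}a_\eta(x,\varepsilon)\,u(x+\varepsilon\eta)+V_\varepsilon(x)u(x),\qquad x\in\varepsilon\mathbb Z^n .
$$
We assume the following.

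* **(A1)** The functions $a_\eta$ and $V_\varepsilon$ are real, and $a_\eta(x,\varepsilon)=a_{-\eta}(x+\varepsilon\eta,\varepsilon)$.
* **(A2)** There are continuous functions $b_\eta$ on $\mathbb R^n$, with $b_\eta\ge0$ for $\eta\ne0$ and $\sum_\eta b_\eta=0$, such that
$$|b_\eta|\le\mu_\eta\ \text{ on }\mathbb R^n,\qquad |a_\eta(\cdot,\varepsilon)+b_\eta|\le\varepsilon\mu_\eta\ \text{ on }\varepsilon\mathbb Z^n .$$
Here the $\mu_\eta$ are constants with $\sum_\eta\mu_\eta e^{p|\eta|}<\infty$ for every $p>0$.
* **(A3)** For each $x$, the set $\{\eta: b_\eta(x)>0\}$ spans $\mathbb R^n$.
* **(A4)** $V_\varepsilon=V_0+O(\varepsilon)$ locally uniformly. The function $V_0$ is $C^2$, vanishes at $0$ with positive definite Hessian, and is positive elsewhere.

Define
$$
\tau(x,\xi)=\sum_{\eta\ne0}b_\eta(x)\bigl(\cosh(\eta\cdot\xi)-1\bigr).
$$
By (A2), $\tau$ is continuous, it is convex in $\xi$, and $\tau(x,0)=0$. Put
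$$
P_x=\{\xi:\tau(x,\xi)\le V_0(x)\},\qquad 
\ell(x,v)=\sup_{\xi\in P_x}\xi\cdot v,\qquad 
d(x)=\inf_\gamma\int_0^1\ell(\gamma,\dot\gamma).
$$
The infimum is over piecewise regular $C^2$ curves from $0$ to $x$. Thus $d\ge0$ and $d(0)=0$.

For a bounded open set $\Sigma$, let $\Sigma_\varepsilon=\Sigma\cap\varepsilon\mathbb Z^n$. The Dirichlet operator $H_\varepsilon^\Sigma$ is the compression of $H_\varepsilon$ to the finite-dimensional space $\ell^2(\Sigma_\varepsilon)$. All norms and inner products refer to this space.

**Theorem.** *Assume (A1)–(A4). Let $\Sigma\ni0$ be bounded and open, with $d\in C^2(\overline\Sigma)$, and let $R_0\ge0$. There are $B,C>0$ such that, for all $\varepsilon\in(0,\varepsilon_0]$, all $E\in\mathbb C$ with $\operatorname{Re}E\le\varepsilon R_0$, and all $u\in\ell^2(\Sigma_\varepsilon)$,*
$$
\Bigl\|\bigl(1+\tfrac d\varepsilon\bigr)^{-B}e^{d/\varepsilon}u\Bigr\|
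\le C\Bigl[\varepsilon^{-1}\Bigl\|\bigl(1+\tfrac d\varepsilon\bigr)^{-B}e^{d/\varepsilon}(H_\varepsilon^\Sigma-E)u\Bigr\|+\|u\|\Bigr].\tag{1}
$$
*In particular, the left side is at most $C$ for every normalized eigenfunction with eigenvalue at most $\varepsilon R_0$.*

For real $u$ and $E\in[0,\varepsilon R_0]$, this is the main theorem of Klein and Rosenberger [6, Theorem 1.8; called Theorem 1.7 in the heading of their §3.2].

### Agreement with the setting of [6]

*Hypotheses.* Conditions (A1)–(A4) follow from [6, Hypothesis 1.1], with our $a_\eta$ equal to their $a_{\varepsilon\eta}$ and $b_\eta=-\tilde a_\eta$. Their bound on $b_\eta$ is stated at lattice points, uniformly in $\varepsilon$. It extends to $\mathbb R^n$ by continuity. Our $\tau$ is their $\tilde t_0$.

*The distance.* For $x,v\neq0$, their Finsler function is $\xi_v\cdot v$, where $\tau(x,\xi_v)=V_0(x)$ and $\nabla_\xi\tau(x,\xi_v)=\lambda v$ with $\lambda>0$. For $\xi\in P_x$, convexity gives
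$$\lambda v\cdot(\xi-\xi_v)\le\tau(x,\xi)-\tau(x,\xi_v)\le0 .$$
Hence $\xi_v\cdot v=\ell(x,v)$. At $x=0$ both functions vanish, since $P_0=\{0\}$.

They use curves without corners, which gives the same $d$. Indeed, $\ell(x,v)=O(|v|)$ locally (see Step 1), so corners can be rounded at arbitrarily small cost. For $n=1$, the segment minimizes in both classes.

*Regularity.* The condition $d\in C^2(\overline\Sigma)$ means that $d|_{\overline\Sigma}$ extends to a $C^2$ function near $\overline\Sigma$, or equivalently on $\mathbb R^n$. This is how it is used in [6, §3.2], where Taylor's formula is applied on segments joining points of $\Sigma$.

## 2. Previous results and what is new

The method of exponential weights goes back to Agmon [1]. For Schrödinger operators, the estimate corresponding to (1) is due to Helffer and Sjöstrand [3, Proposition 5.5].

Klein and Rosenberger [6] adapt that argument. They conjugate the operator by $e^{\Phi/\varepsilon}$, where
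$$
\Phi=d-\tfrac{B\varepsilon}2\log\tfrac B2-\chi\bigl(\tfrac d{B\varepsilon}\bigr)\tfrac{B\varepsilon}2\log\tfrac{2d}{B\varepsilon}
$$
and $\chi$ is a cutoff. They bound the Hessian of $\Phi$ uniformly in $\varepsilon$, estimate the effective potential in three regions, and split it as $F_+^2-F_-^2$. Along the way they use the eikonal equation and the expansion of $d$ at the well. These come from a Finsler version of Jacobi's theorem, the stable manifold theorem, and the minimality of short geodesics. Klein, Léonard and Rosenberger [5] use the same analytic scheme for jump processes.

Two later approaches prove different estimates.

* Kameoka [4] treats the nearest-neighbour Laplacian with general classically allowed regions. He uses pseudodifferential calculus and loses an arbitrarily small fraction of the exponent.
* Guedes Bonthonneau, Morin and Raymond [2] avoid the logarithmic correction for one-dimensional Schrödinger operators by using the phase $\sqrt{1-\varepsilon}\int\sqrt{(V-E)_+}$. Their estimate has a negative power of $\varepsilon$ in front of $\|u\|$.

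Neither result contains (1).

**The new ingredient** is Step 3 below. The basic Agmon inequality is linear in the *square* of the weight, so it can be averaged over a family of weights. Up to bounded factors, the squared weight in (1) is such an average:
$$
\bigl(1+\tfrac d\varepsilon\bigr)^{-m}e^{2d/\varepsilon}\asymp\int_0^1 m(1-s)^{m-1}e^{2sd/\varepsilon}\,ds .
$$
The operator therefore only has to be conjugated with the phases $sd$. The proof needs no corrected phase, cutoff, division into regions, or splitting of the potential. It also needs no Hamiltonian dynamics or geodesics. The geometric theorems of [6] are not used, and we do not reprove them.

Steps 1 and 2 use known ideas and are proved in full. The support-function argument in Step 1 is standard and appears in [4, §3.2]. The symmetrization and Taylor comparison in Step 2 are as in [6]. Step 3 was suggested by Herbst's argument in concentration of measure [7, §5.1], which differentiates an exponential moment in its parameter. I do not know of an earlier use of this averaging for Agmon estimates.

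## 3. Proof

### Step 1. Three facts about $d$

Apply Taylor's formula to a $C^2$ extension of $d|_{\overline\Sigma}$, on a ball containing $\Sigma$. This gives a constant $L$ such that, for $x,y\in\Sigma$,
$$
\begin{gathered}
|\nabla d(x)|\le L,\qquad |d(y)-d(x)|\le L|y-x|,\\
|d(y)-d(x)-\nabla d(x)\cdot(y-x)|\le L|y-x|^2 .
\end{gathered}\tag{2}
$$

Since $d$ has its minimum value $0$ at the origin, (2) gives $d(y)\le L|y|^2$. By (A4) and compactness, $V_0(y)/|y|^2$ has a positive lower bound on $\overline\Sigma\setminus\{0\}$. Hence there is $c>0$ with
$$
V_0\ge 2c\,d\quad\text{on }\Sigma.\tag{3}
$$

The third fact is the eikonal inequality
$$
\tau(x,\nabla d(x))\le V_0(x),\qquad x\in\Sigma.\tag{4}
$$

*Proof of (4).* Fix $x\in\mathbb R^n$. By (A3) and continuity, there are $\beta>0$ and a basis $\eta_1,\dots,\eta_n$ of $\mathbb R^n$ with $b_{\eta_j}(y)\ge\beta$ for $y$ near $x$. For these $y$ we have $\tau(y,\xi)\ge\frac\beta2\sum_j(\eta_j\cdot\xi)^2$, so the closed convex sets $P_y$ lie in a fixed ball. If $y_k\to x$ and $\xi_k\in P_{y_k}$, then every accumulation point of $(\xi_k)$ lies in $P_x$, by continuity of $\tau$ and $V_0$. Thus $\ell(y,v)=O(|v|)$ locally, and $\ell$ is upper semicontinuous.

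Appending a segment to a curve from $0$ to $x$ gives
$$
d(x+rv)-d(x)\le\int_0^r\ell(x+\rho v,v)\,d\rho .
$$
For $x\in\Sigma$, divide by $r$ and let $r\downarrow0$. We obtain $\nabla d(x)\cdot v\le\max_{\xi\in P_x}\xi\cdot v$ for every $v$. So no hyperplane strictly separates $\nabla d(x)$ from the compact convex set $P_x$. Hence $\nabla d(x)\in P_x$, which is (4). ∎

### Step 2. Pure exponential weights

Write $H=H_\varepsilon^\Sigma$ and $t=d/\varepsilon$.

**Lemma.** *There is $K\ge0$ such that, for all $\varepsilon\in(0,\varepsilon_0]$, $s\in[0,1]$ and $u\in\ell^2(\Sigma_\varepsilon)$,*
$$
\operatorname{Re}\langle Hu,e^{2st}u\rangle\ge\sum_{\Sigma_\varepsilon}\bigl((1-s)V_0-K\varepsilon\bigr)e^{2st}|u|^2 .\tag{5}
$$

*Proof.* By (A1), the matrix $H(x,y)$, $x,y\in\Sigma_\varepsilon$, is real and symmetric. Put $g=e^{st}|u|$ and $\sigma_{xy}=s(t(y)-t(x))$. Then
$$
\begin{aligned}
\operatorname{Re}\langle Hu,e^{2st}u\rangle
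&\ge\sum_xH(x,x)g(x)^2-\sum_{x\ne y}|H(x,y)|\,e^{-\sigma_{xy}}g(x)g(y)\\
&\ge\sum_x\Bigl[H(x,x)-\sum_{y\ne x}|H(x,y)|\cosh\sigma_{xy}\Bigr]g(x)^2 .
\end{aligned}\tag{6}
$$
For the second line, use $g(x)g(y)\le\frac12g(x)^2+\frac12g(y)^2$ and exchange $x$ and $y$ in the terms containing $g(y)^2$.

We bound the bracket from below. By (A2) and (A4), there is $K_0\geq 0$ with
$$H(x,x)\ge V_0(x)+\sum_{\eta\ne0}b_\eta(x)-K_0\varepsilon .$$
Now let $y=x+\varepsilon\eta\in\Sigma_\varepsilon$ with $\eta\neq0$. By (2), the numbers $\sigma_{xy}$ and $s\eta\cdot\nabla d(x)$ have modulus at most $L|\eta|$, and they differ by at most $\varepsilon L|\eta|^2$. Also $|H(x,y)|\le b_\eta(x)+\varepsilon\mu_\eta$. The mean value theorem for $\cosh$ therefore gives
$$
|H(x,y)|\cosh\sigma_{xy}\le b_\eta(x)\cosh\bigl(s\eta\cdot\nabla d(x)\bigr)+\varepsilon\mu_\eta(1+L|\eta|^2)e^{L|\eta|}.
$$
The right side is nonnegative, so we may sum it over all $\eta\ne0$. The bracket in (6) is thus at least
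$$
V_0(x)-\tau(x,s\nabla d(x))-K\varepsilon,\qquad K=K_0+\sum_{\eta\ne0}\mu_\eta(1+L|\eta|^2)e^{L|\eta|}<\infty .
$$
Finally, convexity, $\tau(x,0)=0$ and (4) give $\tau(x,s\nabla d(x))\le sV_0(x)$. ∎

### Step 3. Averaging over $s$

Let $f=\varepsilon^{-1}(H-E)u$ and $A=K+R_0$. By (3),
$$\varepsilon^{-1}V_0\,e^{2st}\ge 2ct\,e^{2st}=c\,\partial_se^{2st}.$$
So (5) implies
$$
\operatorname{Re}\langle f,e^{2st}u\rangle\ge\sum_{\Sigma_\varepsilon}\bigl(c(1-s)\,\partial_se^{2st}-A\,e^{2st}\bigr)|u|^2,\qquad 0\le s\le1.\tag{7}
$$

Fix $m\ge1$ with $cm\ge A+1$, and set
$$
W=\int_0^1m(1-s)^{m-1}e^{2st}\,ds .
$$
Integration by parts gives
$$\int_0^1m(1-s)^m\,\partial_se^{2st}\,ds=m(W-1).$$
Multiply (7) by $m(1-s)^{m-1}$ and integrate over $[0,1]$. The result is
$$
\operatorname{Re}\langle f,Wu\rangle\ge(cm-A)\,\|W^{1/2}u\|^2-cm\,\|u\|^2 .
$$
The left side is at most $\frac12\|W^{1/2}f\|^2+\frac12\|W^{1/2}u\|^2$, and $cm-A\ge1$. Therefore
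$$
\|W^{1/2}u\|^2\le\|W^{1/2}f\|^2+2cm\,\|u\|^2 .\tag{8}
$$

It remains to compare $W$ with the weight in (1). The substitution $\rho=(1+t)(1-s)$ gives
$$
\frac{W}{(1+t)^{-m}e^{2t}}=\int_0^{1+t}m\rho^{m-1}\,e^{-2\rho+2\rho/(1+t)}\,d\rho .
$$
For every $t\ge0$, this integral lies between the two positive constants
$$\int_0^1m\rho^{m-1}e^{-2\rho}\,d\rho\qquad\text{and}\qquad e^2\int_0^\infty m\rho^{m-1}e^{-2\rho}\,d\rho .$$
Hence (8) gives (1) with $B=m/2$, and with $C$ depending only on $c$ and $m$. The eigenfunction bound is the case $f=0$. This proves the theorem. ∎

## 4. A consequence for all eigenvalues

For eigenfunctions, Herbst's argument applies in its original form. It gives an explicit bound with no restriction on the eigenvalue.

**Corollary.** *In the setting of the theorem, let $c$ and $K$ be as in (3) and (5). If $H_\varepsilon^\Sigma u=Eu$ and $\|u\|=1$, then*
$$
\|e^{sd/\varepsilon}u\|^2\le(1-s)^{-(K+E/\varepsilon)/c},\qquad 0\le s<1 .
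$$

*Proof.* Let $N(s)=\|e^{sd/\varepsilon}u\|^2$. By (3) and (5),
$$c(1-s)N'(s)\le(K+E/\varepsilon)N(s).$$
Divide by $c(1-s)N(s)$ and integrate, using $N(0)=1$. ∎
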